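\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PBir}{PBir}
\DeclareMathOperator{\Exc}{Exc}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\QQ}}

\title[Self-maps of non-proper pseudo-hyperbolic varieties]{Finiteness of self-maps of non-proper pseudo-hyperbolic varieties}
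\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every pseudo-Mordellic variety, proper or not, has only finitely many dominant strictly rational self-maps. This removes the properness hypothesis from the main theorem of Javanpeykar--Xie. We also prove that every arithmetically hyperbolic variety has a finite automorphism group, which answers a question of Javanpeykar. The proofs combine Amerik's theorem with two geometric results. The first is a regularization theorem for the whole group of proper birational self-maps. The second bounds the finite groups acting on a variety in which the images of algebraic groups are not dense; it uses logarithmic bend-and-break, good minimal models and dual complexes of log Calabi--Yau pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Lang and Vojta, a variety with few integral points should be of log general type, and such a variety has only finitely many dominant self-maps. Javanpeykar and Xie \cite{JX} confirmed the resulting prediction for proper varieties, where integral points and rational points are the same thing. In this paper we confirm it for all varieties.

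\subsection{The Lang--Vojta conjecture for integral points}
Let $k$ be an algebraically closed field of characteristic zero and let $X$ be a variety over $k$. If $A\subset k$ is a finitely generated subring, a \emph{model} for $X$ over $A$ is a separated $A$-scheme $\mathcal X$ of finite type together with an isomorphism $\mathcal X_k\cong X$. When $A$ is regular, we write $\mathcal X(A)^{(1)}$ for the set of $\mathrm{Frac}(A)$-points of $\mathcal X$ that extend to $A_{\mathfrak p}$ for every prime $\mathfrak p$ of height one. These are Vojta's \emph{near-integral} points \cite{Vojta}.

Following \cite[\S7]{JX}, we call $X$ \emph{pseudo-Mordellic} if there is a closed subset $\Delta\subsetneq X$ such that $\mathcal X(A)^{(1)}\setminus\Delta$ is finite for all regular $A$ and all models $\mathcal X$. We call $X$ \emph{pseudo-arithmetically hyperbolic} if there is a closed subset $\Delta\subsetneq X$ such that $\mathcal X(A)\setminus \Delta$ is finite for all $A$ and all $\mathcal X$. The prefix ``pseudo'' is dropped if one can take $\Delta=\emptyset$. The first property implies the second. Over $\Qbar$, both say that every set of $S$-integral points over a number field is finite outside $\Delta$.

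\begin{conjecture}[Lang--Vojta]\label{conj:LV}
A pseudo-Mordellic variety is of log general type.
\end{conjecture}

\subsection{Finiteness of dominant self-maps: arithmetic setting}
On a non-proper variety one has to restrict the class of rational maps. For instance, the curve $\mathbb A^1\setminus\{0,1\}$ is Mordellic and rational. The appropriate class is due to Iitaka: a rational map $Y\dashrightarrow X$ is \emph{strictly rational} if the closure of its graph in $Y\times X$ is proper over $Y$. All morphisms are strictly rational, and so are all rational maps to a proper variety.

A variety of log general type has only finitely many dominant strictly rational self-maps; see \cite[Chapter~11]{Iitaka} and \cite{Tsushima}. Conjecture \ref{conj:LV} therefore predicts our first result.

\begin{theorem}[Main Result, I]\label{thm:I}
If $X$ is a pseudo-Mordellic variety over $k$, then the set of dominant strictly rational self-maps $X\dashrightarrow X$ is finite.
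\end{theorem}

For proper $X$ this is \cite[Theorem~1.3]{JX}. If one considers only morphisms, then the weaker arithmetic hypothesis is enough.

\begin{theorem}[Main Result, II]\label{thm:II}
If $X$ is a pseudo-arithmetically hyperbolic variety over $k$, then the set of dominant endomorphisms of $X$ is finite. In particular, $\Aut(X)$ is finite.
\end{theorem}

Concretely, suppose that a system of polynomial equations defines an irreducible affine variety $X$ over $\Qbar$ and has finitely many solutions in every ring of $S$-integers. Then the $\Qbar$-algebra $\mathcal O(X)$ has only finitely many injective endomorphisms.

For arithmetically hyperbolic $X$, Javanpeykar proved that $\Aut(X)$ is finite if $X$ is projective, and locally finite in general \cite[Theorems~1.2 and~1.3]{JAut}. He left finiteness open for non-proper varieties, even affine ones \cite[\S1.2]{JAut}. Theorem \ref{thm:II} settles this question.

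\subsection{Finite groups of automorphisms: geometric setting}
The main difficulty is to exclude infinite torsion groups. Their orbits are spread over infinitely many number fields, so they do not directly contradict the finiteness of integral points. We exclude them under a geometric hypothesis.

\begin{definition}
A variety $X$ is \emph{weakly pseudo-groupless} if there is a closed subset $\Delta\subsetneq X$ containing the image of every non-constant morphism to $X$ from $\Gm$ or from an abelian variety.
\end{definition}

Such a $\Delta$ also contains the image of every non-constant morphism from $\mathbb A^1$ or $\PP^1$. Pseudo-groupless varieties in the sense of \cite[\S3]{JX} are weakly pseudo-groupless, and so are pseudo-Brody hyperbolic varieties over $\CC$.

\begin{theorem}[Main Result, III]\label{thm:III}
If $X$ is a weakly pseudo-groupless variety over $k$, then the finite subgroups of $\Aut(X)$ have bounded order, and every torsion subgroup of $\Aut(X)$ is finite.
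\end{theorem}

A birational map is \emph{proper birational} if it and its inverse are strictly rational. We write $\PBir(X)$ for the group of proper birational self-maps of $X$; thus $\PBir(X)=\Bir(X)$ when $X$ is proper. The next result reduces the study of this group to that of automorphisms.

\begin{theorem}[Main Result, IV]\label{thm:IV}
Let $X$ be a variety over $k$ such that the union of the images of the non-constant morphisms $\PP^1\to X$ is not dense. Then there are a smooth variety $V$ and a strictly rational birational map $\psi:V\dashrightarrow X$ such that
\[
\psi^{-1}\PBir(X)\,\psi\subset\Aut(V).
\]
\end{theorem}

\subsection{Ingredients of the proofs}
As in \cite{JAut,JX}, Amerik's theorem shows that each self-map has finite order, and a theorem of Bass--Lubotzky shows that torsion groups of automorphisms are locally finite.

In the proper case one concludes by letting the group act on the N\'eron--Severi group of a quasi-minimal model, an idea of Prokhorov--Shramov \cite{PS}. This fails for non-proper varieties, because an automorphism can contract boundary divisors even on a log minimal model. We proceed as follows.

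Logarithmic bend-and-break, conjectured by Keel--McKernan \cite{KeelMcKernan} and proved by Chen--Tseng \cite{CT}, shows that the log canonical class is pseudo-effective. The existence of good minimal models \cite{OpenAI,HJL} and a theorem of Fujino--Gongyo \cite{FG} then reduce the problem to log Calabi--Yau pairs. For these, a finite group has a subgroup of bounded index that fixes every log canonical place; this is essentially a theorem of Moraga \cite{Moraga}. We show that such a subgroup acts by isomorphisms in codimension one on a single model, independent of the finite group. At that point the argument of Prokhorov--Shramov applies.

The papers \cite{CT,OpenAI,HJL} are preprints from 2026. We use them only through Theorems \ref{thm:CT} and \ref{thm:GMM} below.

\subsection{Maps from other varieties}
Conjecture \ref{conj:LV} and \cite{Tsushima} predict more than Theorem \ref{thm:I}: for \emph{every} variety $Y$, there should be only finitely many dominant strictly rational maps from $Y$ to a pseudo-Mordellic variety. We do not prove this. For surjective morphisms of projective varieties the question is raised in \cite[\S1.5]{JX}, and it is left open here. Our results give the case of Galois covers (Corollary \ref{cor:galois}).

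\begin{con}
Throughout, $k$ is an algebraically closed field of characteristic zero. A \emph{variety} is an integral separated scheme of finite type over the base field. The image of a rational map is the image of its domain of definition. For the terminology of the minimal model program we follow \cite{Kol13}.
\end{con}

\section{On regularizing the group of proper birational self-maps}

In this section we prove Theorem \ref{thm:IV} by gluing the translates of an open subset. Gluing translates goes back to Weil \cite{Weil}; see also \cite{CC}. For an infinite group the result is usually neither separated nor of finite type. We obtain both properties by choosing an open subset that meets no complete rational curve.

\begin{lemma}\label{lem:compose}
Let $f:Y\dashrightarrow X$ and $g:X\dashrightarrow X'$ be strictly rational. If the image of $f$ meets the domain of $g$, then $g\circ f$ is strictly rational.
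\end{lemma}
\begin{proof}
Let $\Gamma_f$ and $\Gamma_g$ be the closures of the graphs. The scheme $\Gamma_f\times_X\Gamma_g$ is proper over $Y$. Its image in $Y\times X'$ is therefore closed and proper over $Y$, and it contains the closure of the graph of $g\circ f$.
\end{proof}

In particular, a proper birational morphism $U\to X$ identifies $\PBir(U)$ with $\PBir(X)$.

\begin{lemma}\label{lem:Ug}
Let $U$ be a smooth variety and let $W\subset U$ be a dense open subset that meets the image of no non-constant morphism $\PP^1\to U$. For every $g\in\PBir(U)$ there is a dense open $U_g\subset U$ on which $g$ induces a proper birational morphism $U_g\to W$. The graph of this morphism is closed in $U\times W$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the normalization of the closure of the graph of $g$. Its projections $p,q:\Gamma\to U$ are proper and birational. Let $\Exc(p)\subset\Gamma$ be the locus where $p$ is not a local isomorphism.

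As $U$ is smooth, a general point of each component of $\Exc(p)$ lies on a complete rational curve contracted by $p$; this is Abhyankar's lemma \cite[Proposition~1.43]{Debarre}. The morphism $(p,q)$ is finite, so $q$ is non-constant on such a curve and maps it into the closed set $U\setminus W$. Hence $q(\Exc(p))\subset U\setminus W$.

It follows that $p$ is an open immersion on $q^{-1}(W)$, and we let $U_g=p(q^{-1}(W))$. The graph of $U_g\to W$ is proper over $W$, so it is closed in $U\times W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IV}]
Let $\pi:U\to X$ be a resolution of singularities and put $G=\PBir(U)=\PBir(X)$. A complete rational curve in $U$ either lies in the exceptional locus of $\pi$ or maps onto a complete rational curve in $X$. We may therefore choose $W\subset U$ as in Lemma \ref{lem:Ug}.

For each $g\in G$ let $W_g$ be a copy of $W$, viewed as a birational model of $U$ through $g:U\dashrightarrow W_g$. Let $T_{g,h}\subset W_g\times W_h$ be the closure of the graph of the transition map $hg^{-1}$. By Lemma \ref{lem:Ug}, applied to $hg^{-1}$ and to its inverse, both projections of $T_{g,h}$ are open immersions. So $T_{g,h}$ is the graph of the transition map over the open set where that map is a local isomorphism. In particular, the identifications $T_{g,h}$ satisfy the cocycle condition.

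Gluing the $W_g$ along them gives a smooth integral $k$-scheme $V$. It is separated because each $T_{g,h}$ is closed in $W_g\times W_h$.

The morphisms $U_g\to W_g\subset V$ agree at the generic point. They therefore glue to a birational morphism
\[
\rho:U^\circ:=\bigcup_{g\in G}U_g\longrightarrow V.
\]
The dense open subset $U_g$ of $\rho^{-1}(W_g)$ is proper over $W_g$, so it equals $\rho^{-1}(W_g)$. Hence $\rho$ is proper and surjective. Since $U^\circ$ is noetherian, $V$ is quasi-compact. Thus $V$ is a variety.

For $\gamma\in G$, the birational map $\rho\gamma\rho^{-1}$ sends the chart $W_g$ to the chart $W_{g\gamma^{-1}}$ by the identity of $W$. It is therefore an automorphism of $V$. Finally, $\psi=\pi\circ\rho^{-1}$ is strictly rational by Lemma \ref{lem:compose}.
\end{proof}

\section{Finite groups acting on log Calabi--Yau pairs}\label{sec:CY}

In this section we work over $\CC$. Let $(M,B)$ be a projective log canonical pair. We write $a(v)=a(v;M,B)\geq 0$ for the log discrepancy of a divisorial valuation $v$ of $\CC(M)$, and call $v$ a \emph{log canonical place} if $a(v)=0$. We identify prime divisors with their valuations. The birational self-maps of $M$ that preserve the function $a$ form the group $\Bir(M,B)$ of \emph{crepant} self-maps.

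We use two known results. The first is Birkar's boundedness theorem \cite[Theorem~1.1]{BAB}.

\begin{theorem}[Birkar]\label{thm:BAB}
Fix $d\geq1$ and $\epsilon>0$. There is a constant $C$ with the following property. If $(F,\Theta)$ is a projective pair of dimension $d$ with all log discrepancies at least $\epsilon$, and $-(K_F+\Theta)$ is ample, then $F$ has a very ample divisor $H$ with $H^d\leq C$.
\end{theorem}

To state the second, let $q:Y\to M$ be a log resolution and write $K_Y+B_Y=q^*(K_M+B)$. Let $S$ be the sum of the components of $B_Y$ with coefficient one. The \emph{dual complex} $\mathcal D(S)$ has one $i$-cell for each irreducible component of an intersection of $i+1$ components of $S$. Up to piecewise linear homeomorphism it does not depend on $Y$ \cite[Proposition~11]{dFKX}. The following consequence of Koll\'ar's theory of $\PP^1$-links \cite[Theorem~4.40]{Kol13} can be found in \cite[Theorem~1.6]{FS}; see also \cite{KX}.

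\begin{theorem}\label{thm:dual}
If $K_M+B\sim_\QQ0$ and $S\neq0$, then $\mathcal D(S)$ either consists of at most two points or is a pseudo-manifold, possibly with boundary. The latter means that:
\begin{enumerate}
\item all maximal cells have the same dimension $m\geq1$;
\item each $(m-1)$-cell is a face of at most two $m$-cells;
\item any two $m$-cells are joined by a chain of $m$-cells in which consecutive members share an $(m-1)$-face.
\end{enumerate}
\end{theorem}

The next proposition is a variant of a theorem of Moraga on finite groups of automorphisms \cite[Theorem~2]{Moraga}. We need it for birational maps, but we can let the bound depend on the index. We give a proof along the same lines.

\begin{proposition}\label{prop:places}
For $n\geq0$ and even $r\geq2$ there is a constant $c(n,r)$ with the following property. Let $(M,B)$ be a projective log canonical pair of dimension $n$ with $r(K_M+B)\sim0$, and let $\Gamma\subset\Bir(M,B)$ be a finite group. Then the subgroup of $\Gamma$ fixing every log canonical place has index at most $c(n,r)$.
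\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that there is a log canonical place. After passing to a dlt modification \cite[\S1.4]{Kol13}, we may assume that $\lfloor B\rfloor\neq0$. Note that $a$ takes values in $\frac1r\ZZ$.

As $\Gamma$ is finite, the subgroup in question is the pointwise stabilizer of some finite set of log canonical places. Choose a log resolution $q:Y\to M$ on which these places are divisors and on which $\Gamma$ acts regularly. For instance, take a suitable equivariant resolution of the closure of the image of $(\gamma)_{\gamma\in\Gamma}:M\dashrightarrow M^{\Gamma}$. The divisor $B_Y$ is $\Gamma$-invariant. Write
\[
B_Y=S+P-N,
\]
where $S$, $P$, $N$ are effective without common components, $S$ is reduced, and the coefficients of $P$ are at most $1-\frac1r$. The divisor $N$ is $q$-exceptional. It suffices to find a subgroup of bounded index that preserves every component of $S$. Here and below, ``bounded'' means bounded in terms of $n$ and $r$.

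\smallskip
\emph{Step 1: some component of $S$ has a bounded orbit.}
Put $\Theta=(1-\frac1r)S+P$. The pair $(Y,\Theta)$ is log smooth, so all its log discrepancies are at least $\frac1r$. We have
\begin{equation}\label{eq:theta}
K_Y+\Theta\sim_\QQ N-\tfrac1r S .
\end{equation}
The pushforward of the right-hand side to $M$ is $-\frac1r\lfloor B\rfloor$, so $K_Y+\Theta$ is not pseudo-effective.

We run a $\Gamma$-equivariant minimal model program. That is, we apply \cite[Corollary~1.3.3]{BCHM} to the quotient pair on $Y/\Gamma$, normalize the result in $\CC(Y)$, and take a Stein factorization. This gives a $\Gamma$-equivariant birational contraction $Y\dashrightarrow Y'$ and a $\Gamma$-equivariant fibration $Y'\to Z$ with $\dim Z<n$. If primes denote pushforwards to $Y'$, then $-(K_{Y'}+\Theta')$ is ample over $Z$, and the log discrepancies of $(Y',\Theta')$ are at least $\frac1r$.

Let $F$ be a general fibre and let $d=\dim F$. By Theorem \ref{thm:BAB}, there is a very ample divisor $H$ on $F$ with $H^d$ bounded. Adjunction on a general curve section gives $-K_F\cdot H^{d-1}\leq2+(d-1)H^d$. Therefore
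\[
\tfrac12\,S'|_F\cdot H^{d-1}\leq\Theta'|_F\cdot H^{d-1}<-K_F\cdot H^{d-1}\leq2+(d-1)H^d .
\]
So the number of components of $S'$ that dominate $Z$ is bounded. This number is positive: by \eqref{eq:theta}, the divisor $(\frac1rS'-N')|_F$ has positive degree, so $S'|_F\neq0$. Since $\Gamma$ permutes these components, some component $E$ of $S$ has a stabilizer $\Gamma_E$ of bounded index.

\smallskip
\emph{Step 2: restriction to $E$.}
Put $B_E=(B_Y-E)|_E$. This divisor is $\Gamma_E$-invariant, but it need not be effective. Choose a dlt modification of $(M,B)$ on which $E$ is a divisor \cite[\S1.4]{Kol13}. Adjunction gives this divisor the structure of a log canonical pair $(E_1,B_1)$ with $r(K_{E_1}+B_1)\sim0$.

The pairs $(E_1,B_1)$ and $(E,B_E)$ have the same log discrepancies. Indeed, both are determined by the residue along $E$ of an $r$-canonical form with divisor $-rB$. Hence $\Gamma_E$ maps to $\Bir(E_1,B_1)$. By induction, a subgroup $\Gamma'\subset\Gamma_E$ of bounded index fixes every log canonical place of $(E,B_E)$.

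Every stratum of $S$ strictly contained in $E$ is the centre of such a place, and is therefore preserved by $\Gamma'$. A stratum of codimension one in $E$ lies on exactly one other component of $S$. So $\Gamma'$ also preserves every component of $S$ that meets $E$. Consequently, $\Gamma'$ fixes pointwise a maximal cell of $\mathcal D(S)$.

\smallskip
\emph{Step 3: propagation.}
We apply Theorem \ref{thm:dual}. If $\mathcal D(S)$ consists of at most two points, then $\Gamma'$ fixes one of them and hence all of them.

Otherwise, suppose that $\Gamma'$ fixes an $m$-cell $\sigma$ pointwise, and let $\sigma'\neq\sigma$ be an $m$-cell sharing an $(m-1)$-face with $\sigma$. By (2), the group $\Gamma'$ preserves $\sigma'$. It fixes all but possibly one of the vertices of $\sigma'$, so it fixes $\sigma'$ pointwise. By (1) and (3), it acts trivially on $\mathcal D(S)$. Thus $\Gamma'$ preserves every component of $S$.
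\end{proof}

\section{Weak pseudo-grouplessness and finite subgroups}

In this section we prove Theorem \ref{thm:III}. We say that a group has \emph{bounded finite subgroups} if the orders of its finite subgroups are bounded.

\subsection{Log minimal models}
We first state three results over $\CC$. In the first two, $\overline U$ is a smooth projective variety and $D$ is a reduced simple normal crossing divisor on it.

\begin{theorem}[Chen--Tseng {\cite[Theorem~1.1]{CT}}]\label{thm:CT}
Let $C\not\subset D$ be an integral curve with $(K_{\overline U}+D)\cdot C<0$. Then a general point of $C$ lies on a rational curve whose normalization meets $D$ in at most one point.
\end{theorem}

\begin{theorem}[Good minimal models]\label{thm:GMM}
If $K_{\overline U}+D$ is pseudo-effective, then there is a birational contraction $\phi:\overline U\dashrightarrow M$ to a $\QQ$-factorial projective variety such that, with $B=\phi_*D$:
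\begin{enumerate}
\item the pair $(M,B)$ is dlt and $K_M+B$ is semiample;
\item $a(v;M,B)\geq a(v;\overline U,D)$ for every divisorial valuation $v$, with strict inequality if $v$ is a divisor on $\overline U$ contracted by $\phi$.
\end{enumerate}
\end{theorem}

The existence of a good minimal model is due to OpenAI \cite{OpenAI}; we refer to Hu--Ji--Liu \cite[Theorem~1.1]{HJL} for the statement and a second proof. Given existence, a minimal model program with scaling terminates \cite[Theorem~1.9]{Bir12}, and its output has the form stated above.

\begin{theorem}[Fujino--Gongyo {\cite[Theorem~1.1]{FG}}]\label{thm:FG}
Let $(M,B)$ be a projective log canonical pair with $K_M+B$ semiample and $m(K_M+B)$ Cartier. Then the image of $\Bir(M,B)$ in $\mathrm{GL}(H^0(M,m(K_M+B)))$ is finite.
\end{theorem}

Now let $V$ be a smooth weakly pseudo-groupless variety over $\CC$ of dimension $n\geq1$, with exceptional set $\Delta$. By Chow's lemma and resolution of singularities, there are a pair $(\overline U,D)$ as above and a proper birational morphism
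\[
\mu:U:=\overline U\setminus D\longrightarrow V.
\]
A valuation has a centre on $V$ if and only if it has a centre on $U$.

\begin{lemma}\label{lem:psef}
The divisor $K_{\overline U}+D$ is pseudo-effective.
\end{lemma}
\begin{proof}
Let $U'\subset U$ be a dense open subset on which $\mu$ is an open immersion into $V\setminus\Delta$. If $K_{\overline U}+D$ is not pseudo-effective, then it is negative on a covering family of curves \cite{BDPP}, and thus on an integral curve meeting $U'$. Theorem \ref{thm:CT} gives a non-constant morphism $\mathbb A^1\to U$ whose image meets $U'$. Its composition with $\mu$ is non-constant and does not factor through $\Delta$, a contradiction.
\end{proof}

We may therefore fix $\phi:\overline U\dashrightarrow M$ and $B$ as in Theorem \ref{thm:GMM}. We view $\Aut(V)$ as a subgroup of $\Bir(M)$.

\begin{lemma}\label{lem:crepant}
The group $\Aut(V)$ is contained in $\Bir(M,B)$. It permutes the prime divisors of $M$ that are not components of $B$.
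\end{lemma}
\begin{proof}
Choose $m$ such that $m(K_M+B)$ is Cartier and globally generated, and put
\[
R_m=H^0(M,m(K_M+B))=H^0(\overline U,m(K_{\overline U}+D)).
\]
For a rational $m$-canonical form $\omega$ and a divisorial valuation $v$, let $v(\omega)$ be the order of $\omega$ along $v$ on a smooth model on which $v$ is a divisor. Then $R_m$ consists of the forms with $v(\omega)\geq-m$ for all $v$, and with $v(\omega)\geq0$ for all $v$ having a centre on $V$. So $R_m$ is stable under $\Aut(V)$. By global generation,
\[
a(v;M,B)=1+\frac1m\min_{0\neq\omega\in R_m}v(\omega).
\]
This proves the first assertion.

For the second, it suffices to show that the divisors in question are exactly the divisorial valuations $v$ that have a centre on $V$ and satisfy $a(v;M,B)=1$.

A prime divisor of $M$ outside $B$ is a divisor on $\overline U$ outside $D$, so it has both properties. Conversely, let $v$ have a centre on $U$ and satisfy $a(v;M,B)=1$. If this centre had codimension at least two, the smoothness of $U$ would give $a(v;M,B)\geq a(v;\overline U,D)\geq2$. So $v$ is a divisor on $U$, and $a(v;\overline U,D)=1$. By Theorem \ref{thm:GMM}(2), it is not contracted by $\phi$.
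\end{proof}

\subsection{Log Kodaira dimension zero}

\begin{proposition}\label{prop:kappa0}
If $K_M+B\sim_\QQ0$, then $\Aut(V)$ has bounded finite subgroups.
\end{proposition}
\begin{proof}
Choose an even integer $r\geq2$ with $r(K_M+B)\sim0$. Let $G_0\subset\Aut(V)$ be the subgroup fixing the valuation of each component of $B$. As $B$ is reduced, these valuations are log canonical places. By Lemma \ref{lem:crepant} and Proposition \ref{prop:places}, every finite subgroup $\Gamma\subset\Aut(V)$ satisfies $[\Gamma:\Gamma\cap G_0]\leq c(n,r)$. It is thus enough to show that $G_0$ has bounded finite subgroups.

By Lemma \ref{lem:crepant}, the group $G_0$ permutes \emph{all} prime divisors of $M$. Its elements are therefore isomorphisms in codimension one. Since $M$ is $\QQ$-factorial, $G_0$ acts on $N^1(M)_\QQ$, and it preserves the lattice spanned by the classes of Weil divisors. By Minkowski's theorem, the image of this representation has bounded finite subgroups. It remains to prove that its kernel $G_1$ is finite.

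Let $H$ be an ample divisor on $M$. The elements of $G_1$ fix the class of $H$, so they are automorphisms of $M$ \cite[Lemma~2.1]{JX}. The automorphisms fixing this class form an algebraic group of finite type \cite[\S5]{JAut}. Let $\mathcal G$ be the Zariski closure of $G_1$ in it, and suppose that $G_1$ is infinite. Then $\dim\mathcal G>0$. By Chevalley's structure theorem, $\mathcal G$ has a subgroup $\mathcal H$ isomorphic to $\mathbb G_a$, to $\Gm$, or to a non-zero abelian variety.

Let $V_0\subset V$ be the open set on which the birational map $V\dashrightarrow M$ is a local isomorphism, and let $M_0\cong V_0$ be its image. The group $G_1$ acts regularly on both $V$ and $M$, so it preserves $V_0$ and $M_0$. The stabilizer in $\mathcal G$ of the closed set $M\setminus M_0$ is closed and contains $G_1$. Hence $\mathcal G$ preserves $M_0$, and $\mathcal H$ acts faithfully on $V_0$.

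Choose $x\in V_0\setminus\Delta$ that is not fixed by $\mathcal H$. The orbit map $\mathcal H\to V$ of $x$ is a non-constant morphism whose image is not contained in $\Delta$. This is a contradiction.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:complex}
If $V$ is a smooth weakly pseudo-groupless variety over $\CC$, then $\Aut(V)$ has bounded finite subgroups.
\end{proposition}
\begin{proof}
We use induction on $n=\dim V$, the case $n=0$ being trivial. Keep the notation above. By Proposition \ref{prop:kappa0}, we may assume that the semiample divisor $K_M+B$ is not torsion. Then, for a sufficiently divisible $m$, the space $R_m$ contains two linearly independent forms. Their ratio $h$ is a non-constant rational function on $V$. By Lemma \ref{lem:crepant} and Theorem \ref{thm:FG}, it is fixed by a subgroup $G'\subset\Aut(V)$ of finite index.

The open set $V'$ on which $h$ is regular and $dh\neq0$ is dense and $G'$-invariant. Choose $x\in V'\setminus\Delta$, and let $F$ be the connected component through $x$ of the fibre of $h|_{V'}$. This is a smooth variety of dimension $n-1$. It is weakly pseudo-groupless, with exceptional set $F\cap\Delta$. Its stabilizer $G''\subset G'$ has finite index in $\Aut(V)$.

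Let $g\in G''$ have finite order and act trivially on $F$. The differential of $g$ at $x$ preserves $dh$ and is the identity on $T_xF=\ker dh$. It is thus unipotent and of finite order, so it is the identity. In characteristic zero, an automorphism of finite order with a fixed point at which its differential is the identity is trivial. So $g=1$.

Every finite subgroup of $G''$ therefore embeds in $\Aut(F)$. By induction, $G''$ has bounded finite subgroups, and hence so does $\Aut(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
Let $\Delta$ be the exceptional set of $X$. Automorphisms of $X$ lift to a functorial resolution of singularities \cite[Theorem~3.36]{Kol07}. This resolution is again weakly pseudo-groupless: take the union of the preimage of $\Delta$ and the exceptional locus. We may thus assume that $X$ is smooth.

Descend $X$ and $\Delta$ to a countable algebraically closed subfield $k_0\subset k$, and fix an embedding $k_0\subset\CC$. We claim that the resulting complex variety $X_\CC$ is weakly pseudo-groupless. Indeed, consider a non-constant morphism to $X_\CC$ from $\Gm$ or from an abelian variety, with image not contained in $\Delta_\CC$. It spreads out over a $k_0$-variety. Specializing at a general $k_0$-point and extending scalars to $k$ gives a morphism of the same kind to $X$, which is impossible.

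A finite subgroup of $\Aut(X)$ is defined over a finitely generated extension of $k_0$, and such an extension embeds in $\CC$ over $k_0$. The subgroup therefore embeds in $\Aut(X_\CC)$. By Proposition \ref{prop:complex}, the group $\Aut(X)$ has bounded finite subgroups.

Finally, a finitely generated torsion subgroup of $\Aut(X)$ is finite by Bass--Lubotzky \cite[Corollary~1.2]{BL}. An infinite torsion subgroup would thus contain arbitrarily large finite subgroups.
\end{proof}

\begin{corollary}\label{cor:PBir}
Let $X$ be a variety over $k$. Suppose that a closed subset $\Delta\subsetneq X$ contains the image of every non-constant strictly rational map to $X$ from $\Gm$ or from an abelian variety. Then $\PBir(X)$ has bounded finite subgroups, and its torsion subgroups are finite.
\end{corollary}
\begin{proof}
All complete rational curves in $X$ lie in $\Delta$, so Theorem \ref{thm:IV} gives $\psi:V\dashrightarrow X$ and an embedding $\PBir(X)\subset\Aut(V)$. Let $V'\subset V$ be a dense open subset on which $\psi$ is an open immersion into $X\setminus\Delta$.

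Suppose that $f$ is a non-constant morphism to $V$, from $\Gm$ or from an abelian variety, whose image meets $V'$. By Lemma \ref{lem:compose}, the map $\psi\circ f$ is strictly rational. It is non-constant and its image is not contained in $\Delta$, a contradiction. Hence $V$ is weakly pseudo-groupless, and Theorem \ref{thm:III} applies.
\end{proof}

A strictly rational map from a smooth variety is defined outside a subset of codimension two. Corollary \ref{cor:PBir} therefore applies to every pseudo-groupless variety in the sense of \cite[\S3]{JX}.

\section{Dominant self-maps of pseudo-Mordellic varieties}

We now turn to arithmetic. The arguments of this section adapt those of \cite[\S\S7--8]{JX} to non-proper varieties. We will use without comment that two models of a variety become isomorphic over a larger finitely generated ring, and that every finitely generated subring of $k$ is contained in a regular one.

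\begin{lemma}\label{lem:spread}
Let $f:Y\dashrightarrow X$ be strictly rational. There are a finitely generated subring $A_0\subset k$ and models $\mathcal Y$ and $\mathcal X$ over $A_0$ with the following property. For every regular finitely generated ring $A$ with $A_0\subset A\subset k$, and every $y\in\mathcal Y(A)^{(1)}$ in the domain of $f$, we have $f(y)\in\mathcal X(A)^{(1)}$.

If $f$ is a morphism, we may arrange that $f(\mathcal Y(A))\subset\mathcal X(A)$. If $Y=X$, we may take $\mathcal Y=\mathcal X$.
\end{lemma}
\begin{proof}
For $A_0$ large enough, the closure of the graph of $f$ spreads out to a closed subscheme $\mathcal T\subset\mathcal Y\times_{A_0}\mathcal X$ which is proper over $\mathcal Y$. We may use the same model for both factors if $Y=X$. If $f$ is a morphism, we may assume that $\mathcal T\to\mathcal Y$ is an isomorphism.

The projection $\mathcal T_k\to Y$ is an isomorphism over the domain of $f$. Hence $y$ lifts to a $\mathrm{Frac}(A)$-point of $\mathcal T$, whose image in $\mathcal X$ is $f(y)$. By the valuative criterion of properness, this lift extends to $A_{\mathfrak p}$ for every prime $\mathfrak p$ of height one.
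\end{proof}

\begin{proposition}\label{prop:groupless}
Let $Y$ be $\Gm$ or an abelian variety, and let $f:Y\dashrightarrow X$ be a non-constant strictly rational map. Assume that $X$ is pseudo-Mordellic, or that $X$ is pseudo-arithmetically hyperbolic and $f$ is a morphism. Then the image of $f$ lies in the exceptional set $\Delta$.
\end{proposition}
\begin{proof}
The variety $Y$ has a model with a dense set of integral points over some finitely generated subring of $k$. For $\Gm$, take the powers of $2$ in $\ZZ[1/2]$. For abelian varieties, see \cite[\S3.1]{JAut}. After enlarging the ring, Lemma \ref{lem:spread} applies to these points.

Suppose that the image of $f$ is not contained in $\Delta$. Then a dense set of these points lies in the open set $f^{-1}(X\setminus\Delta)$, and its image is finite by hypothesis. As $Y$ is irreducible, $f$ is constant, a contradiction.
\end{proof}

The following theorem is proved in \cite{Amerik} for $k=\Qbar$. For the general form, see \cite[Theorem~1.7 and \S8]{JX}.

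\begin{theorem}[Amerik]\label{thm:Amerik}
Let $f$ be a dominant rational self-map of infinite order of a variety $X$ over $k$. Every dense open subset of $X$ contains the whole forward orbit of some $k$-point whose forward orbit is well-defined and infinite.
\end{theorem}

\begin{proposition}\label{prop:order}
Let $f:X\dashrightarrow X$ be dominant and strictly rational. Assume that $X$ is pseudo-Mordellic, or that $X$ is pseudo-arithmetically hyperbolic and $f$ is a morphism. Then $f^m=\mathrm{id}$ for some $m\geq1$.
\end{proposition}
\begin{proof}
Suppose not. By Theorem \ref{thm:Amerik}, some $x\in X(k)$ has a well-defined infinite orbit contained in $X\setminus\Delta$. Take $\mathcal X$ and $A_0$ as in Lemma \ref{lem:spread}, and choose a regular finitely generated ring $A$ with $A_0\subset A\subset k$ and $x\in\mathcal X(A)$.

By induction, the orbit of $x$ lies in $\mathcal X(A)^{(1)}$. If $f$ is a morphism, it lies in $\mathcal X(A)$. In both cases this contradicts the hypothesis on $X$.
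\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By Proposition \ref{prop:order}, a dominant strictly rational self-map $f$ of $X$ satisfies $f^m=\mathrm{id}$ for some $m\geq1$. Its inverse $f^{m-1}$ is strictly rational by Lemma \ref{lem:compose}. The set of these maps is therefore the group $\PBir(X)$, and this group is torsion. By Proposition \ref{prop:groupless}, the hypothesis of Corollary \ref{cor:PBir} holds. Hence $\PBir(X)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
By Proposition \ref{prop:order}, every dominant endomorphism of $X$ is an automorphism of finite order. By Proposition \ref{prop:groupless}, the variety $X$ is weakly pseudo-groupless. Theorem \ref{thm:III} shows that the torsion group $\Aut(X)$ is finite.
\end{proof}

\begin{corollary}\label{cor:galois}
Let $X$ and $Y$ be normal varieties over $k$, with $X$ pseudo-arithmetically hyperbolic. Then there are only finitely many finite surjective morphisms $Y\to X$ inducing a Galois extension of function fields.
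\end{corollary}
\begin{proof}
We may assume that one such morphism exists. It has finite fibres and maps integral points to integral points, so $Y$ is pseudo-arithmetically hyperbolic. By Theorem \ref{thm:II}, both $\Aut(X)$ and $\Aut(Y)$ are finite. A morphism as in the statement is determined by its Galois group $\Gamma\subset\Aut(Y)$ and an isomorphism $Y/\Gamma\cong X$. There are finitely many choices for each.
\end{proof}

\end{document}
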